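\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\str}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Q}{\mathsf{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
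\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Inj}{Inj}

\title{Gorenstein injective filtrations via uniform annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We extend the filtrations of Gorenstein injective sheaves due to Enochs--Huang and Stevenson to all noetherian schemes with Gorenstein formal fibres and open Gorenstein loci, in particular to all quasi-excellent ones. Neither a dualizing complex nor a bound on the dimension is needed. These hypotheses are optimal: they hold on $X$ if and only if the filtrations exist on every scheme finite over $X$. On an arbitrary noetherian scheme we show that the filtrations exist exactly when Gorenstein injectivity passes to stalks, and exactly when it is preserved by direct sums.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{EH} Enochs and Huang found a Gorenstein counterpart of the Matlis decomposition. Over a Gorenstein ring of finite Krull dimension, a Gorenstein injective module has a canonical filtration whose factors are Gorenstein injective and split into pieces living at single primes. Stevenson \cite[Theorem~5.7]{St} obtained such filtrations on separated Gorenstein schemes of finite dimension from the towers attached to a tensor action. In the affine case the Gorenstein hypothesis has since been weakened. Feickert and Sather-Wagstaff \cite{FSW} treat Cohen--Macaulay rings with a dualizing module, and Sazeedeh \cite{Sa} treats rings with a dualizing complex, which is the most general result we know of. Filtrations of the same shape also appear in work of Hrbek and Le Gros \cite{HL} on restricted injective dimension. The aim of this paper is to find out how far the theorem extends.

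Call a point $x$ of a noetherian scheme \emph{acceptable} if the formal fibres at $x$ are Gorenstein and the reduced closure of $x$ has a non-empty Gorenstein open subset. Our main result, Theorem~\ref{thm_main}, is that the filtration theorem holds as soon as every non-Gorenstein point is acceptable. This covers schemes with a dualizing complex and all quasi-excellent noetherian schemes. The scheme need not be separated, catenary, or of finite dimension.

The proof goes through a criterion valid on every noetherian scheme, Theorem~\ref{thm_equiv}. It shows that the filtrations exist if and only if Gorenstein injectivity passes to stalks, if and only if it is preserved by direct sums. Whether Gorenstein injective modules localize, and whether they are closed under direct limits, are questions recorded in \cite[Section~3]{CFoH}. Both have positive answers over rings with a dualizing complex \cite{CFrH}. Recently Hua, Li, and Zhang \cite{HLZ} proved that closure under direct sums is Zariski-local and equivalent to closure under direct limits, and constructed one-dimensional rings where it fails. Our criterion shows that the two questions are equivalent, and our main theorem answers both positively for quasi-excellent rings.

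As a converse we prove, in Theorem~\ref{thm_converse}, that every point of $X$ is acceptable if and only if the filtration theorem holds on every scheme finite over $X$. It is enough to test the single thickening $X[s,t]/(s,t)^2$. Thus every non-Gorenstein formal fibre, and every failure of generic Gorensteinness, produces a counterexample. The thickening cannot be dispensed with (Remark~\ref{rem_single}). For a single scheme our necessary and sufficient conditions are homological, and we do not have a geometric one.

We follow Stevenson in applying torsion functors to complete resolutions. The use of a dualizing complex to detect total acyclicity goes back to Iyengar and Krause \cite{IK}, and reduction to completions appears in \cite{MS}. The new point is to replace the dualizing complex by one finite test complex for each prime, and to bound the annihilators of the resulting cohomology uniformly.

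\section{Preliminary material}\label{sec_prelim}

Rings are commutative and noetherian, $X$ is a noetherian scheme, and sheaves are quasi-coherent. Complexes are graded cohomologically and $\Hom$ of two complexes is the Hom complex. The closure of $x\in X$ is denoted by $\V(x)$.

We say a sheaf is \emph{concentrated at $x$} if it is the direct image along $\Spec\str_{X,x}\to X$ of an $\m_x$-power torsion module. An example is the direct image $J(x)$ of the injective hull of $k(x)$. The injective sheaves are precisely the direct sums of the $J(x)$ \cite[II.7]{RD}. They are flasque, and $\Hom(J(x),J(y))=0$ unless $y\in\V(x)$.

For a specialization closed subset $\V$ we write $\Gamma_\V M$ for the subsheaf of sections of $M$ supported in $\V$. We write $\Gamma_xM$ for the direct image of the $\m_x$-power torsion submodule of $M_x$. These left exact functors are applied to complexes degreewise. A subset is \emph{discrete} if none of its points specializes to another.

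\begin{lem}\label{lem_gamma}
Let $E$ be a complex of injective sheaves and let $\V\subseteq\W$ be specialization closed.
\begin{enumerate}
\item The inclusion $\Gamma_\V E\subseteq\Gamma_\W E$ is degreewise split. Applying $\Gamma_x$ to the quotient gives $\Gamma_xE$ if $x\in\W\setminus\V$, and zero otherwise.
\item If $\W\setminus\V$ is discrete then $\Gamma_\W E/\Gamma_\V E\cong\bigoplus_{x\in\W\setminus\V}\Gamma_xE$.
\item If $E$ is acyclic and $G=Z^0E$, then $\Gamma_\W E/\Gamma_\V E$ and $\Gamma_xE$ are acyclic, with zeroth cycles $\Gamma_\W G/\Gamma_\V G$ and $\Gamma_xG$.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $\Gamma_\V$ keeps the summands $J(y)$ with $y\in\V$ and kills the others, while $\Gamma_x$ keeps only the summands $J(x)$. This gives (1). In (2) there are no non-zero maps between summands of the quotient belonging to different points.

For (3) we first show that $\Gamma_\V E$ is acyclic, and may assume $X=\Spec R$. For $a\in R$ the sequence $0\to\Gamma_{V(a)}E\to E\to E_a\to0$ is exact, so $\Gamma_{V(a)}E$ is acyclic. Iteration handles closed subsets, and filtered unions handle the general case. The rest follows because a short exact sequence of acyclic complexes is exact on cycles, and $\Gamma_xE=\Gamma_{\V(x)}E/\Gamma_{\V(x)\setminus\{x\}}E$.
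\end{proof}

\begin{defn}
An acyclic complex $E$ of injective sheaves is \emph{totally acyclic} if $\Hom(J(x),E)$ is acyclic for all $x$. Equivalently, $\Hom(I,E)$ is acyclic for all injective $I$. The cycles of such complexes are the \emph{Gorenstein injective} sheaves.
\end{defn}

\begin{rem}\label{rem_cycles}
For $E$ acyclic we have $H^{n+1}\Hom(I,E)=\Ext^1(I,Z^nE)$. So an acyclic complex of injectives is totally acyclic if and only if all its cycles are Gorenstein injective.
\end{rem}

By a \emph{dimension function} we mean a function $\dim$ from $X$ to the ordinals which decreases strictly under proper specialization. One is defined recursively by $\dim x=\sup\{\dim y+1\mid y\in\V(x)\setminus\{x\}\}$. This is the Krull dimension of $\V(x)$ whenever the latter is finite. Given a dimension function, a \emph{support filtration} of a sheaf $G$ is a chain
\[
0=G_0\subseteq G_1\subseteq\cdots\subseteq G_\lambda=G,
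\]
continuous at limit ordinals, in which $G_{\alpha+1}/G_\alpha$ is a direct sum, over the points $x$ of dimension $\alpha$, of sheaves concentrated at $x$.

\begin{prop}\label{prop_exists}
Let $G$ be a cycle of an acyclic complex of injective sheaves. Then $G$ has a unique support filtration. It is given by $G_\alpha=\Gamma_{\{x\,\mid\,\dim x<\alpha\}}G$, so is functorial, and its summand at $x$ is $\Gamma_xG$.
\end{prop}
\begin{proof}
The points of a fixed dimension form a discrete set, so existence follows from Lemma~\ref{lem_gamma}. In any support filtration $G_\alpha$ is supported in dimensions less than $\alpha$. By transfinite induction $G/G_\alpha$ has no non-zero sections with such support. This determines $G_\alpha$. The summand at $x$ is recovered by applying $\Gamma_{\V(x)}$ to the factor.
\end{proof}

On a Gorenstein scheme acyclic complexes of injectives are totally acyclic, and the proposition is essentially Stevenson's argument. In general the difficulty is to see that the pieces are Gorenstein injective.

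\begin{defn}
We say $X$ has the \emph{filtration property} if, for every Gorenstein injective sheaf $G$, the terms $G_\alpha$, the factors $G_{\alpha+1}/G_\alpha$, and the summands $\Gamma_xG$ of its support filtration are Gorenstein injective.
\end{defn}

Theorem~\ref{thm_equiv} will show that this is independent of the dimension function.

Finally, we recall three facts. We write $\Db(R)$ for the bounded derived category of finitely generated $R$-modules, and represent its objects by bounded complexes of such modules. We write $K(\aaa)$ for the Koszul complex on a sequence $\aaa$.

\begin{itemize}
\item[(A)] If $E$ is a complex of injectives, then $\Hom(-,E)$ preserves quasi-isomorphisms of bounded below complexes \cite[Lemma~2.1]{Kr}. In particular $H^*\Hom(-,E)$ is an $R$-linear cohomological functor on $\Db(R)$.

\item[(B)] Over a local ring $(R,k)$, an object $M\in\Db(R)$ has finite injective dimension if and only if $\Ext^*_R(k,M)$ is finite dimensional. If $(R,k)\to(S,l)$ is flat and local, with closed fibre $\bar S$, then
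\[
\Ext^*_S(l,M\otimes_RS)\cong\Ext^*_R(k,M)\otimes_k\Ext^*_{\bar S}(l,\bar S).
\]
So, for $M\neq0$, the complex $M\otimes_RS$ has finite injective dimension if and only if $M$ does and $\bar S$ is Gorenstein.

\item[(C)] Over a local ring $(S,\m,k)$, an object $D\in\Db(S)$ is dualizing if and only if $\Ext^*_S(k,D)$ is one-dimensional. Its localizations are then dualizing, and $\mathbf{R}\Gamma_\m D$ is a shift of $J(\m)$. The functor $\RHom(-,D)$ is a duality on $\Db(S)$ exchanging the perfect complexes with those of finite injective dimension, so the latter form $\thick(D)$. Complete local rings have dualizing complexes. See \cite[Chapter~V]{RD}.
\end{itemize}

\section{Test complexes and annihilators}\label{sec_test}

In this section $R$ is a ring and $\p$ is a prime ideal. We compare total acyclicity with the following local variant.

\begin{defn}
A complex $E$ of injective sheaves on $X$ is \emph{pointwise orthogonal} if
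\[
\Hom_X(J(x),\Gamma_xE)=\Hom_{\str_{X,x}}(J(x)_x,E_x)
\]
is acyclic for every $x$. It is \emph{pointwise totally acyclic} if, in addition, it is acyclic.
\end{defn}

Both conditions are local on $X$. By Lemma~\ref{lem_gamma} they pass to the subquotients $\Gamma_\W E/\Gamma_\V E$.

\begin{defn}
A \emph{test complex} at $\p$ is a bounded complex $C$ of finitely generated modules, each supported in $V(\p)$, such that $C_\p\cong\Hom(K(\aaa),J(\p))$ in the derived category of $R_\p$. Here $\aaa$ is a sequence generating an ideal with radical $\p$.
\end{defn}

Test complexes exist for every such $\aaa$. Indeed, $\Hom(K(\aaa),J(\p))$ has finite length cohomology over $R_\p$, so it contains a quasi-isomorphic subcomplex of finitely generated $R_\p$-modules. Take for $C$ a subcomplex of finitely generated $R$-modules which generates it. Note that $C_\p$ is non-zero and has finite injective dimension.

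\begin{lem}\label{lem_flat}
Let $P\to R_\p$ be a projective resolution over $R$ and let $I$ be a complex of injectives. Then $P\otimes I\to I_\p$ is a homotopy equivalence.
\end{lem}
\begin{proof}
The cone $N$ of $P\to R_\p$ is a bounded above acyclic complex of flat modules. So $N\otimes I$ is a complex of injectives, and $\Hom(M,N\otimes I)\cong N\otimes\Hom(M,I)$ is acyclic for every finitely generated module $M$. By Baer's criterion $N\otimes I$ is acyclic with injective cycles, and hence contractible.
\end{proof}

\begin{lem}\label{lem_test}
Let $C$ be a test complex at $\p$ and let $E$ be a complex of injectives.
\begin{enumerate}
\item $\Hom(J(\p),\Gamma_\p E)$ is acyclic if and only if $\Hom(C,E)_\p$ is acyclic.
\item If some $f\notin\p$ annihilates $H^*\Hom(C,E)$, then $\Hom(J(\p),E)$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that $\Hom(C_\p,E)$ is acyclic if and only if $\Hom(J(\p),E)$ is. By (A) the former is quasi-isomorphic to $K(\aaa)\otimes\Hom(J(\p),E)$, which gives one direction.

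For the other we remove the elements of $\aaa$ one at a time. It suffices to show that, if $T$ is a bounded complex with $T_a=0$ and $a$ acts invertibly on $H=H^*\Hom(T,E)$, then $H=0$. Since $T_a=0$, the map $1-a\cdot\mathrm{shift}$ is an automorphism of $\bigoplus_{\mathbb N}T$. Hence $(h_n)\mapsto(h_n-ah_{n+1})$ is injective on $\prod_{\mathbb N}H$. Its kernel is isomorphic to $H$, so the claim holds.

As $\Hom(C,E)_\p=\Hom(C_\p,E_\p)$, applying the claim to $E_\p$ proves (1).

For (2) let $C\to I$ be an injective resolution and put $Y=\Hom(C,E)$. By (A) and Lemma~\ref{lem_flat},
\[
\Hom(C_\p,E)\simeq\Hom(P\otimes I,E)=\Hom(P,\Hom(I,E))\simeq\RHom(R_\p,Y).
\]
The complex $\RHom(R_f,Y)$ is the homotopy limit of multiplication by $f$ on $Y$, so it vanishes by the Milnor sequence. Therefore $\RHom(R_\p,Y)\simeq\RHom(R_\p,\RHom(R_f,Y))$ vanishes too, and the claim finishes the proof.
\end{proof}

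Our annihilators will come from the following standard observation.

\begin{lem}\label{lem_perfect}
For $N\in\Db(R)$ there is an ideal $\mathfrak a$ such that $a\cdot\id_N$ factors through a perfect complex for all $a\in\mathfrak a$, and such that $\mathfrak a\not\subseteq\p$ whenever $N_\p$ is perfect.
\end{lem}
\begin{proof}
Resolve $N$ by a bounded above complex $L$ of finitely generated projectives. Brutal truncation gives triangles $L^{\geq-n}\to N\xrightarrow{\delta_n}L^{<-n}$. The annihilators of the $\delta_n$ increase, so they stabilize at an ideal $\mathfrak a$, which has the first property. If $N_\p$ is perfect then $(\delta_n)_\p=0$ for large $n$, so $\mathfrak a\not\subseteq\p$.
\end{proof}

\section{Filtrations and total acyclicity}\label{sec_equiv}

We return to an arbitrary noetherian scheme $X$. We first show that either inclusion between the two classes of totally acyclic complexes has strong consequences.

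\begin{lem}\label{lem_glue}
Suppose that on each affine open subset of $X$ every pointwise totally acyclic complex is totally acyclic. Then the two notions coincide on $X$.
\end{lem}
\begin{proof}
Let $E$ be pointwise totally acyclic. Choose an affine open cover $U_1,\dots,U_n$ and put $\V_i=X\setminus(U_1\cup\dots\cup U_i)$. The terms of $F=\Gamma_{\V_{i-1}}E/\Gamma_{\V_i}E$ are sums of $J(x)$ with $x\in U_i$, so $F$ is the direct image of $F|_{U_i}$. This restriction is totally acyclic by hypothesis, so $\Hom_X(I,F)$ is acyclic for $I$ injective. As $E$ is a finite degreewise split extension of such complexes, it is totally acyclic.

Conversely, suppose $E$ is totally acyclic but not pointwise orthogonal. Among the points at which the condition fails choose $x$ with $\V(x)$ minimal. Then $\Gamma_{\V(x)\setminus\{x\}}E$ is pointwise totally acyclic, and so totally acyclic. Moreover $\Hom(J(x),\Gamma_{\V(x)}E)=\Hom(J(x),E)$ is acyclic. Passing to the quotient shows that $\Hom(J(x),\Gamma_xE)$ is acyclic, a contradiction.
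\end{proof}

\begin{lem}\label{lem_uniform}
Suppose every totally acyclic complex over the ring $R$ is pointwise totally acyclic, and let $C$ be a test complex at $\p$. Then some $f\notin\p$ annihilates $H^*\Hom(C,E)$ for all pointwise totally acyclic $E$.
\end{lem}
\begin{proof}
We first find an $f$ that works for all totally acyclic complexes. If there is none, choose for each $f\notin\p$ a totally acyclic $E^{(f)}$ and a class $c_f\in H^0\Hom(C,E^{(f)})$ with $fc_f\neq0$. The product $E$ of the $E^{(f)}$ is totally acyclic, and no element outside $\p$ kills the class $(c_f)\in H^0\Hom(C,E)$. This contradicts Lemma~\ref{lem_test}(1).

The argument applies at every prime, and $\Hom(C,-)$ commutes with filtered colimits. So, by Lemma~\ref{lem_test}(2), filtered colimits of totally acyclic complexes are totally acyclic.

It remains to show that a pointwise totally acyclic $E$ is totally acyclic. Let $\q=(a_1,\dots,a_r)$ be a prime, and put
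\[
F=\Gamma_\q E,\qquad F_n=\Hom(K(a_1^n,\dots,a_r^n),F).
\]
Then $\Hom(J(\q'),F_n)$ is acyclic for every prime $\q'$. For $\q'=\q$ this follows from the assumption on $E$, and for $\q'\supsetneq\q$ the complex is zero. If $\q'\not\supseteq\q$, then some $a_i^n$ is invertible on $J(\q')$ and null-homotopic on $F_n$. So $F_n$ is totally acyclic. The colimit of the $F_n$ is the tensor product of $F$ with the stable Koszul complex on $a_1,\dots,a_r$, which is $F$. Thus $\Gamma_\q E$ is totally acyclic.

By Zorn's lemma there is a maximal specialization closed $\V$ such that $\Gamma_\V E$ is totally acyclic. If there were a prime outside $\V$, we could take a maximal such $\q$. Then $\Gamma_{\V\cup\{\q\}}E$ would be a degreewise split extension of $\Gamma_\q E$ by $\Gamma_\V E$, contradicting maximality. Hence $\V=\Spec R$.
\end{proof}

\begin{thm}\label{thm_equiv}
For a noetherian scheme $X$, with any dimension function, the following are equivalent.
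\begin{enumerate}
\item $X$ has the filtration property.
\item $\Gamma_\V G$ is Gorenstein injective whenever $G$ is, for all specialization closed $\V$.
\item The stalks of Gorenstein injective sheaves are Gorenstein injective over the local rings of $X$.
\item Direct sums of Gorenstein injective sheaves are Gorenstein injective.
\item A complex of injective sheaves is totally acyclic if and only if it is pointwise totally acyclic.
\item For every affine open $\Spec R\subseteq X$ and every prime $\p$ of $R$, there are a test complex $C$ at $\p$ and an element $f\notin\p$ annihilating $H^*\Hom(C,E)$ for all pointwise totally acyclic complexes $E$ over $R$.
\end{enumerate}
When these hold, any test complex may be used in \textup{(6)}.
\end{thm}
\begin{proof}
That (6) implies (5) follows from Lemmas~\ref{lem_test}(2) and~\ref{lem_glue}.

Assume (5). Then total acyclicity passes to the subquotients $\Gamma_\W E/\Gamma_\V E$, so Lemma~\ref{lem_gamma} gives (1) and (2). Let $\V$ be the set of points which do not specialize to $x$. The direct image of $E_x$ is $E/\Gamma_\V E$, so (3) follows by adjunction. Pointwise total acyclicity is preserved by direct sums, by Lemma~\ref{lem_test}(1), which gives (4).

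Now let $j\colon U=\Spec R\to X$ be an affine open subset and $E$ a totally acyclic complex on $U$. Since $j_*$ has finite cohomological dimension, $j_*E$ is acyclic, and by adjunction it is totally acyclic. We show that each of (1)--(4) forces $E$ to be pointwise totally acyclic. Lemma~\ref{lem_uniform} then yields (6) for every test complex.

Remark~\ref{rem_cycles} applies in each case. Under (1) it shows that each $\Gamma_xj_*E$ is totally acyclic. Under (2) it shows this for each $\Gamma_\V j_*E$, and hence again for $\Gamma_xj_*E$. Under (3) it shows that each $E_x$ is totally acyclic over $\str_{X,x}$. Any of these suffices.

Under (4), direct sums of totally acyclic complexes on $X$ are totally acyclic. As $j_*$ preserves direct sums, the same holds on $U$. So the totally acyclic complexes form a localizing subcategory of the homotopy category $\mathsf K(\Inj R)$. This subcategory contains $P\otimes E$ for every bounded above complex $P$ of projectives, and so contains $E_\p$ by Lemma~\ref{lem_flat}. Thus $\Hom(J(\p),E_\p)$ is acyclic for all $\p$, as required.
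\end{proof}

\section{Filtrations on acceptable schemes}\label{sec_main}

We now verify condition (6) of Theorem~\ref{thm_equiv} under geometric hypotheses. The terminology is adapted from Sharp \cite{Sh}, whose acceptable rings are also required to be universally catenary.

\begin{defn}\label{defn_acc}
A point $x\in X$ is \emph{acceptable} if
\begin{itemize}
\item[(a)] the integral scheme $\V(x)$ has a non-empty Gorenstein open subscheme;
\item[(b)] the formal fibre $\widehat{\str}_{X,y}\otimes_{\str_{X,y}}k(x)$ is Gorenstein for every $y\in\V(x)$.
\end{itemize}
\end{defn}

Closed points are always acceptable. So are all points of a quasi-excellent scheme, for which (a) and (b) hold with ``regular'' in place of ``Gorenstein'', and all points of a scheme with a dualizing complex \cite[V.10]{RD}.

We will need dualizing complexes on certain adic completions. Lyu \cite{Lyu} has shown in general that dualizing complexes lift along complete ideals. In our situation there is a short direct construction, which we include.

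\begin{lem}\label{lem_lift}
Let $\q$ be an ideal of $R$ such that each $\q^j/\q^{j+1}$ is projective over $B=R/\q$. Let $I_1$ be a minimal injective resolution of $B$ over itself, and let $I$ be its degreewise injective hull over $R$. Then the differential of $I_1$ extends to a differential on $I$, so that $\Hom_R(B,I)=I_1$ as complexes.
\end{lem}
\begin{proof}
Put $I_j=\Hom_R(R/\q^j,I)$, so $I=\bigcup I_j$. An $R$-linear endomorphism of $I$ preserves each $I_j$, and acts on $I_{j+1}/I_j=\Hom_B(\q^j/\q^{j+1},I_1)$ through its restriction to $I_1$. Extend the differential of $I_1$ to an $R$-linear map $d\colon I\to I$ of degree one.

Suppose $d^2$ vanishes on $I_j$, where $j\geq1$. Then it induces a degree two chain map $\theta\colon I_{j+1}/I_j\to I_1$. The source resolves a projective $B$-module and the target is an injective resolution of $B$. Since $\Ext^2_B$ vanishes on projectives, $\theta=dh+hd$ for some $h\colon I_{j+1}/I_j\to I_1$ of degree one. View $h$ as a map on $I_{j+1}$ and extend it to an endomorphism of $I$. It kills $I_j\supseteq I_1$, so $h^2$ vanishes on $I_{j+1}$. Therefore $d-h$ agrees with $d$ on $I_j$ and squares to zero on $I_{j+1}$. These successive corrections stabilize on each $I_j$ and define the required differential.
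\end{proof}

If $\q$ is prime, then generic freeness for the $B$-algebra $\bigoplus\q^j/\q^{j+1}$ shows that the hypothesis holds after inverting an element outside $\q$.

\begin{lem}\label{lem_generic}
Let $C$ be a test complex at $\p$ for a sequence $\aaa$ generating $\p$. There is a $g\notin\p$ such that, for $\q\in V(\p)\setminus V(g)$, the complex $C_\q$ has finite injective dimension if and only if $(R/\p)_\q$ is Gorenstein.
\end{lem}
\begin{proof}
Put $B=R/\p$ and $K=K(\aaa)$. After inverting an element outside $\p$ we have the complex $I$ of Lemma~\ref{lem_lift}, and the cohomology of $K$ is free over $B$. Then $K$ is finitely built from $B$, so $\Hom(K,I)$ lies in $\Db(R)$. As $I_\p=J(\p)$, this complex is isomorphic to $C$ at $\p$, and hence after inverting a further element. Since $K\otimes B$ has zero differential, $\RHom_R(B,C)$ is then a non-zero finite sum of shifts of $B$. The result follows from (B) and the isomorphism
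\[
\RHom_{R_\q}(k(\q),C_\q)\cong\RHom_{B_\q}(k(\q),\RHom_R(B,C)_\q).\qedhere
\]
\end{proof}

The next lemma gives one bound for all the points of a locally closed subset at once.

\begin{lem}\label{lem_stratum}
Let $C\in\Db(R)$ and let $\q$ be a prime satisfying Definition~\ref{defn_acc}\textup{(a)}. There is a $g_0\notin\q$ such that the following holds for every multiple $g\notin\q$ of $g_0$.

Let $S$ be the $\q$-adic completion of $R_g$ and put $M=C\otimes_RS$. Suppose $f\in R$ is such that $M_\PP$ has finite injective dimension for all primes $\PP$ of $S$ not containing $f$. Then one power of $f$ annihilates $H^*\Hom_R(C,F)$ for all pointwise orthogonal complexes $F$ of $\q$-power torsion injective $R_g$-modules.
\end{lem}
\begin{proof}
Let $K$ be the Koszul complex on generators of $\q$. Choose $g_0$ so that, after inverting it, $B=R/\q$ is Gorenstein, Lemma~\ref{lem_lift} applies, and the cohomology of $K$ and of $K\otimes C$ is free over $B$. Replace $R$ by $R_g$ and let $I$ be the resulting complex. The $\q$-power torsion modules over $R$ and over $S$ are the same, as are the injectives among them.

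Let $\check K$ be the stable Koszul complex on the same generators and set $D=\RHom_S(\check K\otimes S,I)$. This complex is derived $\q$-complete. The natural map $I\to D$ becomes invertible under $\RHom_S(T,-)$ whenever $T$ has $\q$-power torsion cohomology. In particular $\RHom_S(B,D)\cong B$.

We claim that $D$ and $N=\RHom_S(M,D)$ lie in $\Db(S)$. The complexes $K\otimes S$ and $K\otimes M$ are finitely built from $B$, so $K\otimes D$ and $K\otimes N$ have finitely generated total cohomology. It is thus enough to see that, if $Y$ is derived complete, $a\in\q$, and $K(a)\otimes Y$ has finitely generated total cohomology, then so does $Y$ (compare \cite{PSY}). The modules $H^i(Y)/aH^i(Y)$ are finitely generated and almost all zero. A map from a finite free module to $H^i(Y)$ which is surjective modulo $a$ has a derived complete, $a$-divisible cokernel. Such a module vanishes \cite[Section~091N]{Stacks}, and the claim follows.

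Every maximal ideal $\n$ of $S$ contains $\q$, and $\Ext^*_S(k(\n),D)=\Ext^*_B(k(\n),B)$ is one-dimensional. By (C), each localization $D_\PP$ is dualizing. Hence $M\cong\RHom_S(N,D)$, and $N_\PP$ is perfect when $f\notin\PP$. By Lemma~\ref{lem_perfect}, some $f^n\cdot\id_N$ factors through a perfect complex. Dualizing, $f^n\cdot\id_M$ factors through an object of $\thick(D)$.

Since $\Hom_R(C,F)=\Hom_S(M,F)$, it remains to show that $Y=\Hom_S(D,F)$ is acyclic. If not, let $\PP$ be minimal in the support of $H^*Y$, so $\q\subseteq\PP$. Let $K'$ be the Koszul complex on generators of $\PP$. The cohomology of $Y_\PP$ is non-zero and $\PP$-power torsion, so $K'\otimes Y_\PP$ is not acyclic. On the other hand, by (C), $\Hom(K',D_\PP)$ is a shift of $\Hom(K',J(\PP))$. So, by (A), $K'\otimes Y_\PP$ is a shift of $K'\otimes\Hom(J(\PP),F_\PP)$. This is acyclic because $F$ is pointwise orthogonal, a contradiction.
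\end{proof}

\begin{thm}\label{thm_main}
Let $X$ be a noetherian scheme whose non-Gorenstein points are all acceptable, for instance a quasi-excellent one, and fix a dimension function. Then every Gorenstein injective sheaf $G$ has a unique support filtration
\[
0=G_0\subseteq G_1\subseteq\cdots\subseteq G_\lambda=G,\qquad G_{\alpha+1}/G_\alpha\cong\bigoplus_{\dim x=\alpha}\Gamma_xG.
\]
It is functorial, and all of its terms, factors, and summands $\Gamma_xG$ are Gorenstein injective. If $\str_{X,x}$ is regular then $\Gamma_xG$ is injective.
\end{thm}
\begin{proof}
Existence, uniqueness, and functoriality are given by Proposition~\ref{prop_exists}. The last assertion follows from Lemma~\ref{lem_gamma}, because over a regular local ring the cycles of an acyclic complex of injectives are injective. It remains to check condition (6) of Theorem~\ref{thm_equiv}. Let $\Spec R\subseteq X$ be open, and let $C$ be a test complex at $\p$ for a sequence generating $\p$.

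If $R_\p$ is Gorenstein then $C_\p$ is perfect. By Lemma~\ref{lem_perfect} there is an $f\notin\p$ such that $f\cdot\id_C$ factors through a perfect complex. This $f$ annihilates $H^*\Hom(C,E)$ for every acyclic complex of injectives $E$.

Suppose $R_\p$ is not Gorenstein. Then no point of $V(\p)$ is Gorenstein, so all of them are acceptable. By (a) and Lemma~\ref{lem_generic}, there is an $f\notin\p$ such that $C$ has finite injective dimension at every prime not containing $f$. We prove the following by noetherian induction on closed subsets $\V\subseteq V(\p)$:
\begin{quote}
one power of $f$ annihilates $H^*\Hom(C,\Gamma_\V E)$ for all pointwise totally acyclic $E$.
\end{quote}
The case $\V=V(\p)$ is what we need, as $\Hom(C,E)=\Hom(C,\Gamma_{V(\p)}E)$.

Let $\V$ be non-empty and let $\q$ be one of its generic points. Choose $g$ as in Lemma~\ref{lem_stratum} and vanishing on the other components of $\V$. Put $\V'=\V\cap V(g)$. In the degreewise split sequence
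\[
0\to\Gamma_{\V'}E\to\Gamma_\V E\to F\to0
\]
the quotient $F$ is a pointwise orthogonal complex of $\q$-power torsion injective $R_g$-modules. The induction hypothesis applies to $\V'$, so it suffices to check that $f$ satisfies the hypothesis of Lemma~\ref{lem_stratum}.

Let $\PP$ be a prime of $S$ not containing $f$, and let $\p'$ be its contraction to $R$. If $\p'\not\supseteq\p$ then $M_\PP=0$. Otherwise $\p'$ is acceptable. Choose a maximal ideal $\n\supseteq\PP$ of $S$ and let $\q'$ be its contraction. Since $\n$ contains $\q$, the local rings $S_\n$ and $R_{\q'}$ have the same completion. So
\[
S_\n\otimes_Rk(\p')\to\widehat{R_{\q'}}\otimes_Rk(\p')
\]
is faithfully flat. Its target is Gorenstein by (b), and hence so is its source. Thus $R_{\p'}\to S_\PP$ has Gorenstein closed fibre. As $C_{\p'}$ has finite injective dimension, so does $M_\PP$ by (B).
\end{proof}

For $X$ Gorenstein and separated of finite dimension this is the filtration of \cite[Theorem~5.7]{St}, with the indices shifted by one.

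\begin{cor}
Let $X$ be as in Theorem~\ref{thm_main}. Then Gorenstein injective sheaves have Gorenstein injective stalks, are closed under direct sums and filtered colimits, and form a covering class.
\end{cor}
\begin{proof}
Stalks and direct sums are covered by Theorem~\ref{thm_equiv}. By \cite[Theorem~A]{HLZ}, in a locally finitely generated Grothendieck category, closure of the Gorenstein injectives under coproducts is equivalent to each of the other two properties.
\end{proof}

\section{A converse for finite extensions}\label{sec_converse}

Put $A=\Z[s,t]/(s,t)^2$, and write $R'=R\otimes_\Z A$ and $X'=X\times\Spec A$. We identify the primes of $R$ and $R'$. We will show that the filtration property for $X'$ forces every point of $X$ to be acceptable.

\subsection{Forcing acyclicity}
The first step turns arbitrary complexes of injectives over $R$ into acyclic ones over $R'$. It uses an explicit integral version of the acyclic, but not totally acyclic, complexes over square-zero rings studied in \cite{IK}.

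Let $\omega=\Hom_\Z(A,\Z)$, with dual basis $1^*,s^*,t^*$. Let $L$ be the free abelian group on $e_0,e_1,\dots$, and define $\sigma,\tau\colon L\to L$ by $\sigma e_i=e_{2i}$ and $\tau e_i=e_{2i+1}$. Let $\Omega$ be the complex with $\omega\otimes L$ in every degree and differential $s\otimes\sigma+t\otimes\tau$.

The differential kills $1^*\otimes L$ and sends $s^*\otimes v+t^*\otimes w$ to $1^*\otimes(\sigma v+\tau w)$. Since $(\sigma,\tau)\colon L^2\to L$ is bijective, $\Omega$ is contractible over $\Z$.

The complex $\Hom_A(\omega,\Omega)$ has terms $A\otimes L$. Its differential kills $(s,t)\otimes L$ and sends $1\otimes v$ to $s\otimes\sigma v+t\otimes\tau v$. This map $L\to L^2$ is a split injection with non-zero free cokernel. So, over $\Z$, the complex $\Hom_A(\omega,\Omega)$ is homotopy equivalent to a non-zero graded free group with zero differential.

\begin{lem}\label{lem_thicken}
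Suppose $\Spec R'$ satisfies condition \textup{(6)} of Theorem~\ref{thm_equiv}, and let $C$ be a test complex at a prime $\p$ of $R$. Then some $f\in R\setminus\p$ annihilates $H^*\Hom_R(C,F)$ for all pointwise orthogonal complexes $F$ over $R$, acyclic or not.
\end{lem}
\begin{proof}
For an $R$-module $N$ we have $\omega\otimes_\Z N=\Hom_R(R',N)$. So $\omega\otimes_\Z C$ is a test complex at $\p$ over $R'$, and $\Omega\otimes_\Z F$ is a complex of injective $R'$-modules. The latter is acyclic because $\Omega$ is contractible over $\Z$. Adjunction gives
\[
\Hom_{R'}(\omega\otimes_\Z C,\Omega\otimes_\Z F)\cong\Hom_A(\omega,\Omega)\otimes_\Z\Hom_R(C,F).
\]
As an $R$-module, the cohomology of this complex is a non-empty direct sum of shifted copies of $H^*\Hom_R(C,F)$.

The same holds for test complexes at all other primes. So, by Lemma~\ref{lem_test}(1), $\Omega\otimes_\Z F$ is pointwise totally acyclic when $F$ is pointwise orthogonal. By hypothesis there is a common annihilator $f_0+as+bt$ for all these $F$, with $f_0\in R\setminus\p$. It divides $f=f_0^2$.
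\end{proof}

\subsection{Detecting finite injective dimension}
The second step is a form of Nakayama's lemma.

\begin{lem}\label{lem_nakayama}
Let $(S,\m,k)$ be a complete local ring and $M\in\Db(S)$. Suppose $f\in S$ annihilates $H^*\Hom(M,F)$ for every complex $F$ of $\m$-power torsion injectives with $\Hom(J(\m),F)$ acyclic. Then $M_\PP$ has finite injective dimension for every prime $\PP$ not containing $f$.
\end{lem}
\begin{proof}
Let $D$ be a dualizing complex and put $\Q=\Db(S)/\thick(D)$. The category $\mathsf K(\Inj S)$ is compactly generated, and injective resolutions identify $\Db(S)$ with its compact objects \cite[Proposition~2.3]{Kr}. By Neeman's localization theorem \cite[Theorem~2.1]{Ne}, there is an $S$-linear localization functor $\Lambda$ on it such that, for $Y\in\Db(S)$, the complex $\Hom(D,\Lambda Y)$ is acyclic and
\[
\Q(M,Y)\cong H^0\Hom(M,\Lambda Y).
\]

Suppose $Y$ has finite length cohomology. Each $a\in\m$ acts nilpotently on $Y$, and so on $\Lambda Y$. Hence $(\Lambda Y)_a$ is contractible, and it follows that $F=\Gamma_\m\Lambda Y$ is homotopy equivalent to $\Lambda Y$. If $\aaa$ generates $\m$, then $\Hom(K(\aaa),D)$ is isomorphic to a shift of a test complex at $\m$, by (C). So $\Hom(J(\m),F)$ is acyclic by Lemma~\ref{lem_test}(1). We conclude that $f$ annihilates $\Q(M,Y)$ for all $Y$ with finite length cohomology.

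Assume the conclusion fails at $\PP$. It then fails at all larger primes not containing $f$, so we may take $\PP$ maximal among the primes not containing $f$. Then $V(\PP)\cap V(f)\subseteq\{\m\}$. Let $N$ be the tensor product of $M$ with the Koszul complex on generators of $\PP$. By (B), $N_\PP$ has infinite injective dimension. As $N$ is finitely built from $M$, a fixed power $f^c$ annihilates $\Q(N,Y)$ for all $Y$ with finite length cohomology.

If $f$ is a unit then $\PP=\m$. We may take $Y=N$, and find $N=0$ in $\Q$, which is absurd.

So let $f\in\m$, and take for $Y$ the cone of $f^{c+1}$ on $N$. The canonical map $N\to Y$ is killed by $f^c$ in $\Q$. Hence $f^c\cdot\id_N=f^{c+1}\varphi$ for some $\varphi\in\Q(N,N)$. Put $u=1-f\varphi$, so that $f^cu=0$, and let $Z$ be the cone of $u$.

For any $T$, the composite $f\varphi$ acts as the identity on the kernel and cokernel of $u$ on $\Q^*(T,N)$. So $f$ acts bijectively on both, and therefore on $\Q^*(T,Z)$. Thus $K(f)\otimes Z$ vanishes in $\Q$, that is, it has finite injective dimension. But $\Ext^*(k,K(f)\otimes Z)$ is a sum of two shifted copies of $\Ext^*(k,Z)$. So $Z=0$ in $\Q$ and $u$ is invertible.

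It follows that $f^c\cdot\id_N$ vanishes in $\Q$, so it factors through $\thick(D)$. Localizing at $\PP$ shows that $N_\PP$ has finite injective dimension, a contradiction.
\end{proof}

\begin{thm}\label{thm_converse}
For a noetherian scheme $X$ the following are equivalent.
\begin{enumerate}
\item Every point of $X$ is acceptable.
\item Every scheme finite over $X$ has the filtration property.
\item The scheme $X'=X[s,t]/(s,t)^2$ has the filtration property.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). By Theorem~\ref{thm_main}, to prove (2) it suffices to see that acceptability ascends along a finite map $R\to T$. Let $\PP$ lie over $\p$, and put $B=R/\p$ and $\tilde B=T/\PP$. After inverting a non-zero element of $B$, we may assume that $B$ is Gorenstein, $\tilde B$ is free over $B$, and $\Hom_B(\tilde B,B)\cong\tilde B$ as $\tilde B$-modules. Then $\tilde B$ is Gorenstein, which gives (a). Each formal fibre of $T$ at $\PP$ is a direct factor of a ring
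\[
(\widehat{R_\q}\otimes_Rk(\p))\otimes_{k(\p)}k(\PP),
\]
and finite extension of the ground field preserves the Gorenstein property. This gives (b).

Clearly (2) implies (3). Assume (3). Acceptability can be checked on affine open subsets, so by Theorem~\ref{thm_equiv} we may assume that $X=\Spec R$ and that Lemma~\ref{lem_thicken} applies. Let $C$ be a test complex at $\p$ for a sequence generating $\p$, and let $f\notin\p$ be the element given by that lemma.

Take a prime $\q\supseteq\p$, and put $S=\widehat{R_\q}$ and $M=C\otimes_RS$. Let $F$ be a complex as in Lemma~\ref{lem_nakayama}. Over $R$ its terms are sums of copies of $J(\q)$, and it is pointwise orthogonal. So $f$ annihilates $H^*\Hom_S(M,F)=H^*\Hom_R(C,F)$. By Lemma~\ref{lem_nakayama}, $M_\PP$ has finite injective dimension whenever $f\notin\PP$.

This applies to all $\PP$ lying over $\p$. Since $C_\p\neq0$, it follows from (B) that $S\otimes_Rk(\p)$ is Gorenstein, which is (b).

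If $f\notin\q$, it also applies to the maximal ideal of $S$, and then $C_\q$ has finite injective dimension. With $g$ as in Lemma~\ref{lem_generic}, we conclude that $(R/\p)_{fg}$ is Gorenstein, which is (a).
\end{proof}

Combining this with Theorem~\ref{thm_equiv} gives a general source of counterexamples.

\begin{cor}\label{cor_counter}
Suppose $R$ has a prime which is not acceptable. Then over $R[s,t]/(s,t)^2$ the filtration property fails, and Gorenstein injective modules are closed neither under localization nor under direct sums. \qed
\end{cor}

Each of (a) and (b) can fail while the other holds, already in dimension one. Ferrand and Raynaud \cite{FR} give one-dimensional local domains with non-Gorenstein generic formal fibre. Hochster's construction \cite{Ho} gives one-dimensional domains whose local rings are essentially of finite type over fields, and whose Gorenstein locus is not open. The first examples of the failure of closure under direct sums, one local and one with dualizing complexes at all stalks, are those of \cite{HLZ}.

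\begin{rem}\label{rem_single}
The hypothesis of Theorem~\ref{thm_main} is not necessary for an individual scheme. Let $(R_1,\m_1,k)$ be a one-dimensional local ring with a minimal prime which is neither Gorenstein nor acceptable, such as the thickening of a Ferrand--Raynaud domain. Let $R=R_1\oplus k\epsilon$, with $\epsilon^2=0=\m_1\epsilon$, and let $\m$ be its maximal ideal. The corresponding prime of $R$ is still neither Gorenstein nor acceptable. Nevertheless $R$ has the filtration property.

To see this let $C$ be a test complex at $\m$. It is not perfect, since otherwise $\RHom(k,C)\cong\RHom(k,R)\otimes^{\mathbf L}C$ would force $R$ to be Gorenstein. Let $P$ be its minimal free resolution. For $n\ll0$ we have
\[
0\neq\epsilon P^n\subseteq Z^nP\subseteq\m_1P^n\oplus\epsilon P^n,
\]
so $k$ is a summand of $Z^nP$. Hence $k\in\thick(R,C)$.

If $E$ is totally acyclic, it follows from Lemma~\ref{lem_test}(1) that $\Hom(k,E)$ is acyclic. So the cycles of $\Gamma_\m E$ are injective, and $\Gamma_\m E$ is contractible. Therefore $E$ is homotopy equivalent to the sum of the $\Gamma_\p E$ over the minimal primes $\p$, and each of these is totally acyclic.
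\end{rem}

\end{document}
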